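\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\newcommand{\h}{\mathrm{h}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\bY}{\mathbb{Y}}
\newcommand{\ff}{\mathfrak{f}}

\begin{document}
\title{Local well-posedness and global stability for 3D Hall magnetohydrodynamics without resistivity in strip domains}
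\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jeong and Oh proved that Hall and electron magnetohydrodynamics (MHD) without resistivity are ill-posed in general, and that electron MHD is locally well-posed in $\mathbb{R}^3$ for nonvanishing, asymptotically uniform, nontrapping fields. The problem with a physical boundary has remained open. Between two walls the whistler waves cannot escape, so the local smoothing effect is not available. Moreover, the perfect conductor condition is nonlinear, and the magnetic field has no dissipation of its own. We solve the initial-boundary value problem in a horizontally periodic strip when every field line joins the two walls. First, viscous Hall-MHD and electron MHD are locally well-posed in $C^\infty$ for all compatible data of this kind, with no restriction on their size. Second, every force-free field of this kind that satisfies the energy principle is nonlinearly stable for viscous Hall-MHD. Small smooth compatible perturbations, with arbitrary footpoint maps, give global solutions that converge to a force-free field faster than any power of time. The proof rests on a Schr\"odinger-type structure in field-line coordinates, in which time derivatives control all the other derivatives.
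\end{abstract}

\noindent\textbf{Keywords:} Hall-MHD; Electron MHD; Zero resistivity; Initial-boundary value problem; Global stability; Time decay.

\section{Introduction}

\subsection{Background and motivation}

Hall-MHD, which goes back to Lighthill \cite{Li}, describes a plasma on scales where the electrons and the ions move differently. The magnetic field is then carried by the electrons. The model is used for magnetic reconnection, planetary magnetospheres and neutron stars; see \cite{ADFL} for a derivation. For a viscous incompressible plasma with neither resistivity nor electron pressure, it reads
\begin{equation}\label{hall}
\begin{cases}
u_t+u\cdot\nabla u+\nabla p-\mu\Delta u=J\times B+\ff,\\
B_t+\curl E=0,\qquad E=(\kappa J-u)\times B,\qquad J=\curl B,\\
\dv u=\dv B=0.
\end{cases}
\end{equation}
Here $u$, $p$, $B$, $E$ and $J$ are the velocity, pressure, magnetic field, electric field and current. The constants $\mu>0$ and $\kappa>0$ are the viscosity and the Hall parameter, and $\ff$ is a given force, which may be zero. If the ions are held at rest, one obtains electron MHD:
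\begin{equation}\label{emhd}
B_t+\curl E=0,\qquad E=\kappa J\times B,\qquad \dv B=0.
\end{equation}

The Hall term $\curl(J\times B)$ is quasilinear and of second order, and most of the theory controls it by magnetic diffusion. We refer to Acheritogaray--Degond--Frouvelle--Liu \cite{ADFL} and Chae--Degond--Liu \cite{CDL} for full diffusion, and to Chae--Wan--Wu \cite{CWW} for fractional diffusion. Monniaux \cite{Mo} recently constructed local solutions of the resistive Hall equation in domains with perfectly conducting walls.

Without resistivity the situation is very different. Chae--Weng \cite{CW} showed that \eqref{hall} is not globally well-posed in high Sobolev spaces. Jeong--Oh \cite{JO1,JO2} proved that \eqref{hall} and \eqref{emhd} are strongly ill-posed near degenerate fields. The positive result closest to ours is also due to Jeong--Oh \cite{JO3}. They proved that \eqref{emhd} is locally well-posed in $\mathbb{R}^3$ if the initial field has no zeros, tends to a uniform field at infinity, and is nontrapping for the whistler symbol $(B\cdot k)|k|$. They announced the same for Hall-MHD. Their proof recovers the lost derivative from local smoothing, which requires every ray to escape to infinity.

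When $\kappa=0$, walls are known to be helpful. Tan--Wang \cite{TW} proved global stability of a uniform field transversal to a strip, for initial fields obtained from the uniform one by a deformation that fixes the walls. They combined a Poincar\'e inequality along the field with the two-tier energy method of Guo--Tice \cite{GT}. That argument integrates the induction equation along the flow of $u$, which is impossible when $\kappa>0$.

To our knowledge, neither local solvability nor the stability of an equilibrium has been established for \eqref{hall} or \eqref{emhd} with general three-dimensional data in a domain with boundary. We address both questions in
$$\Omega:=\mathbb{T}^2\times(0,1),\qquad \mathbb{T}:=\mathbb{R}/\mathbb{Z},$$
with no-slip, perfectly conducting walls:
\begin{equation}\label{ibc}
(u,B)|_{t=0}=(u^0,B^0),\qquad u=0\ \mbox{ and }\ E\times e_3=0\ \mbox{ on }\partial\Omega.
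\end{equation}
For \eqref{emhd} the conditions on $u$ are omitted. We call a smooth divergence-free field $B$ on $\overline\Omega$ \emph{line-tied} if $B_3>0$ on $\partial\Omega$ and every integral curve of $B$ runs from the lower wall to the upper wall in finite time. This holds, for example, if $B_3>0$ in $\overline\Omega$. By transversality and compactness, it is an open condition in $C^1$.

\subsection{Reformulation in field-line coordinates}\label{sec:ref}

We use the field lines as coordinate curves, as in the magnetic line representation of Kuznetsov--Ruban \cite{KR}. A vector is \emph{horizontal} if its third component is zero. We write
$$X_\h:=(X_1,X_2,0)^\top,\qquad RX:=e_3\times X,\qquad [X,X']:=X\cdot\nabla X'-X'\cdot\nabla X.$$
Thus $R^\top=-R$ and $R^2X=-X_\h$. If $X$ is a horizontal field, then $\partial_3X=-R\curl X$.

Let $x=\Phi(y)$ be an orientation-preserving diffeomorphism of $\overline\Omega$, with $\nabla\Phi=(\partial_j\Phi_i)_{ij}$. Define
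$$D:=\det\nabla\Phi,\quad G:=D^{-1}\nabla\Phi^\top\nabla\Phi,\quad \Phi^*X:=\nabla\Phi^\top(X\circ\Phi),\quad \cP X:=D\,\nabla\Phi^{-1}(X\circ\Phi).$$
The operators $\Phi^*$ and $\cP$ are the pull-backs of one-forms and two-forms. Hence $\Phi^*$ maps gradients to gradients, and
\begin{equation}\label{pull}
\begin{gathered}
\Phi^*X=G\cP X,\qquad \curl\Phi^*X=\cP\curl X,\qquad \dv\cP X=D(\dv X)\circ\Phi,\\
\Phi^*(X\times X')=D^{-1}\cP X\times\cP X',\qquad \int_\Omega X\cdot X'\dd x=\int_\Omega\Phi^*X\cdot\cP X'\dd y.
\end{gathered}
\end{equation}
Suppose that $\Phi$ and $X$ depend on a parameter. Denote the derivative in this parameter by a dot, and put $w:=\nabla\Phi^{-1}\dot\Phi$. The usual formulas for Lie derivatives are
\begin{equation}\label{lie}
\begin{aligned}
(\Phi^*X)^{\displaystyle\cdot}&=\Phi^*\dot X+\curl(\Phi^*X)\times w+\nabla(w\cdot\Phi^*X),\\
(\cP X)^{\displaystyle\cdot}&=\cP\dot X+\curl(\cP X\times w)\qquad\mbox{if }\dv X=0,\\
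(D^{-1}\cP X)^{\displaystyle\cdot}&=D^{-1}\cP\dot X+[w,D^{-1}\cP X],\qquad \dot D=\dv(Dw).
\end{aligned}
\end{equation}

Now let $B^0$ be line-tied. Let $\varphi_t$ be its flow, and let $\tau(y_1,y_2)$ be the time at which the curve issuing from $(y_1,y_2,0)$ reaches the upper wall. Set
$$\Psi(y):=\varphi_{y_3\tau(y_1,y_2)}(y_1,y_2,0),\qquad b(y_1,y_2):=B_3^0(y_1,y_2,0)>0.$$
Then $\Psi$ is a diffeomorphism of $\overline\Omega$, and $B^0\mapsto(\Psi,b)$ is continuous from $C^{k+1}$ to $C^k$. For $\Phi=\Psi$ the field $\cP B^0$ is vertical and divergence-free, so it equals $be_3$.

Our unknowns are a horizontal displacement $\eta(t,y)$ with $|\nabla\eta|\leqslant1/2$ and a divergence-free field $U(t,y)$. They determine $(u,B)$ through
\begin{equation}\label{rep}
\Phi:=\Psi(y+\eta),\qquad \cP B=be_3,\qquad \cP u=U.
\end{equation}
This transformation of the velocity, which keeps the constraint linear, was used for surface waves by Beale \cite{Be}. Put
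\begin{gather*}
\omega:=\nabla\Phi^{-1}\Phi_t=(\mathbb{I}+\nabla\eta)^{-1}\eta_t,\qquad j:=\cP J=\curl(bGe_3),\qquad \sigma:=\sqrt{b/D},\\
s:=\omega-D^{-1}(U-\kappa j),\qquad \cA U:=\mu G\curl\big(G\curl(GU)\big).
\end{gather*}
The field $\omega$ is horizontal, and $s$ is the velocity of the coordinates relative to the electrons. Let $\bP$ be the orthogonal projection in $L^2(\Omega)$ whose kernel is $\nabla H^1(\Omega)$. Define $F=(F_1,F_2)$ by
\begin{align}
F_1(\eta,U)&:=b\,s\times e_3=b\,\omega\times e_3+\Phi^*E,\label{F1}\\
F_2(\eta,U)&:=\bP\Phi^*\big(u_t+\curl u\times u+\mu\curl\curl u-J\times B-\ff\big)\nonumber\\
&\phantom{:}=\bP\big((GU)_t+\curl(GU)\times(D^{-1}U-\omega)+\cA U+\sigma^2Rj-\Phi^*\ff\big).\label{F2}
\end{align}
By \eqref{lie} we have $\cP B_t=\curl(b\,\omega\times e_3)$, and therefore
\begin{equation}\label{far}
\cP(B_t+\curl E)=\curl F_1.
\end{equation}
We shall solve
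\begin{equation}\label{main}
\begin{cases}
F(\eta,U)=0,\quad \dv U=0&\mbox{in }\Omega,\\
(\eta,U)=0&\mbox{on }\partial\Omega,\\
(\eta,U)|_{t=0}=(0,\cP u^0)&\mbox{in }\Omega.
\end{cases}
\end{equation}
A smooth solution of \eqref{main} gives a solution of \eqref{hall} and \eqref{ibc}. Indeed, the equations follow from \eqref{F2} and \eqref{far}, while $E=0$ on $\partial\Omega$ by \eqref{F1}, because $\omega=0$ there. The field $B(t)$ is line-tied. Since $\Phi=\Psi$ on $\partial\Omega$, it has the same normal component on the walls and the same footpoint map as $B^0$. For electron MHD we set $U=0$ and omit $F_2$.

\subsection{Linearized form}\label{sec:lin}

We compute the derivative of $F$ at a pair $(\eta,U)$ that satisfies the divergence and boundary conditions in \eqref{main}, but not necessarily $F=0$. Let $(\dot\eta,\dot U)$ be a variation. Following the principle of Alinhac's good unknown \cite{Al}, we pass to the Eulerian variations and set
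\begin{equation}\label{good}
w=(\mathbb{I}+\nabla\eta)^{-1}\dot\eta,\quad a:=b\,w\times e_3,\quad \xi:=a/\sigma,\quad W:=\dot U-\curl(U\times w).
\end{equation}
This substitution is invertible, since $w=\sigma R\xi/b$. It preserves the class of pairs that vanish on $\partial\Omega$ and have horizontal first member and divergence-free second member, because $U\times w$ vanishes to second order on $\partial\Omega$. By \eqref{pull} and \eqref{lie},
$$\cP\dot u=W,\qquad \cP\dot B=\curl a,\qquad \cP\dot J=\curl(G\curl a).$$
Introduce
\begin{gather*}
\alpha:=(j_3-U_3/\kappa)/b,\qquad \cK a:=\curl(G\curl a)-\alpha\curl a,\\
L\xi:=\sigma\big(\cK(\sigma\xi)\big)_\h-\tfrac12\sigma^2(\partial_3\alpha)R\xi.
\end{gather*}
For horizontal fields $a,a'$ that vanish on $\partial\Omega$,
$$\int_\Omega\alpha(\curl a\cdot a'-a\cdot\curl a')\dd y=\int_\Omega\alpha\dv(a\times a')\dd y=-\int_\Omega(\partial_3\alpha)Ra\cdot a'\dd y.$$
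Consequently $L$ is the operator of the \emph{symmetric} form
\begin{equation}\label{Q}
Q(\xi,\psi):=\int_\Omega\Big(G\curl(\sigma\xi)\cdot\curl(\sigma\psi)-\tfrac12\sigma^2\alpha\,(\xi\cdot\curl\psi+\psi\cdot\curl\xi)\Big)\dd y.
\end{equation}

Commuting the two derivatives of $\Phi$ gives $\dot\omega=w_t+[w,\omega]$. Hence, by \eqref{lie},
$$\dot s=w_t+[w,s]-D^{-1}\big(W-\kappa\curl(G\curl a)\big).$$
Here $[w,s]_\h=[w,s_\h]-s_3\partial_3w$ and $s_3=\kappa\sigma^2\alpha$. Using $\partial_3a=-R\curl a$, we get
$$\dot F_1=a_t+\sigma^2R(W-\kappa\cK a)+b\,[w,s_\h]\times e_3.$$
Next, $\sigma R\cK a=RL\xi-\frac12\sigma^2(\partial_3\alpha)\xi$. Also $D_t=\dv(Ds)=\dv(Ds_\h)+\kappa b\,\partial_3\alpha$, so that
$$\frac{\sigma_t}{\sigma}+\frac{\kappa}{2}\sigma^2\partial_3\alpha=-\frac{\dv(Ds_\h)}{2D}.$$
These identities give
\begin{equation}\label{dF1}
\sigma^{-1}R\dot F_1=R(\xi_t+\sigma RW)+\kappa L\xi+\Big\{\frac{b}{\sigma}[w,s_\h]-\frac{\dv(Ds_\h)}{2D}R\xi\Big\},\qquad s_\h=\frac{RF_1}{b}.
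\end{equation}
For the Lorentz force, \eqref{pull} yields
$$\Phi^*(\dot J\times B+J\times\dot B)=-\sigma^2R\cK a+D^{-1}(j-\alpha be_3)\times\curl a.$$
Since $\curl\bP=\curl$, the first formula in \eqref{lie} now gives
\begin{equation}\label{dF2}
\dot F_2=\bP\big(GW_t+\cA W+\sigma RL\xi+\ell_1W+\ell_2\xi\big)+\big\{\bP(\curl F_2\times w)\big\},
\end{equation}
where
\begin{align*}
\ell_1W&:=G_tW+\curl(GW)\times(D^{-1}U-\omega)+D^{-1}\curl(GU)\times W,\\
\ell_2\xi&:=-\tfrac12\sigma^3(\partial_3\alpha)\xi-D^{-1}(j-\alpha be_3)\times\curl(\sigma\xi).
\end{align*}
The terms in braces in \eqref{dF1} and \eqref{dF2} are bilinear in $F$ and the variation. They are quadratic errors in Newton's method, and we leave them out. What remains is the following problem for $Y=(\xi,W)$, with data $h=(f,g)$ and $f$ horizontal:
\begin{equation}\label{lin}
\begin{cases}
R(\xi_t+\sigma RW)+\kappa L\xi=f&\mbox{in }\Omega,\\
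GW_t+\cA W+\sigma RL\xi+\ell_1W+\ell_2\xi+\nabla q=g,\quad \dv W=0&\mbox{in }\Omega,\\
Y=0&\mbox{on }\partial\Omega\mbox{ and for }t\leqslant0.
\end{cases}
\end{equation}

Section \ref{sec:res} fixes the notation and states the theorems. Section \ref{sec:pre} studies the coefficients and the form $Q$. Section \ref{sec:en} contains the estimates for \eqref{lin}, from which the theorems are deduced in Section \ref{sec:pf}.

\section{Main results}\label{sec:res}

We use the following notation.

(1) $\|\cdot\|_k$ is the norm of $H^k(\Omega)$, and $\|\cdot\|_{-1}$ is that of the dual of $H_0^1(\Omega)$. The bracket $(\cdot,\cdot)$ is the $L^2$ product or a duality pairing. We set $\jb{t}:=(1+t^2)^{1/2}$. A function is \emph{flat} if it vanishes to infinite order at $t=0$.

(2) $\partial^\beta$ is a derivative in $(t,y)$, $\partial_y^\gamma$ is a derivative in $y$, and $Z^\beta$ is a product of the tangential derivatives $\partial_t,\partial_1,\partial_2$.

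(3) $V$ is the completion of the smooth horizontal fields vanishing on $\partial\Omega$ in the norm
$$\|\xi\|_V^2:=\|\curl\xi\|_0^2=\|\partial_3\xi\|_0^2+\|\partial_1\xi_2-\partial_2\xi_1\|_0^2\geqslant\pi^2\|\xi\|_0^2.$$
Its dual is $V^*$. Multiplication by a scalar $C^1$ function is bounded on $V$.

(4) Let $I_T:=(-\infty,T]$ for $0<T\leqslant1$, and $I_\infty:=\mathbb{R}$. For functions on $I_T\times\overline\Omega$, put
$$|v|_n:=\max_{k+|\beta|\leqslant n}\ \sup_{I_T\times\overline\Omega}\jb{t}^{k/12}|\partial^\beta v|.$$
The space $\bY_T$ consists of the smooth pairs of vector fields that vanish for $t\leqslant0$, have horizontal first member, and have all these norms finite. Its subspace $\bX_T$ consists of the pairs that vanish on $\partial\Omega$ and have divergence-free second member.

(5) The force $\ff$ is smooth on $\mathbb{R}\times\overline\Omega$ and supported in $0\leqslant t\leqslant1$. For smooth divergence-free $(u^0,B^0)$, the equations
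$$u_t=\bP(\mu\Delta u-u\cdot\nabla u+J\times B+\ff),\qquad B_t=-\curl E$$
determine recursively the formal time derivatives $u^{(k)},B^{(k)},E^{(k)}$ at $t=0$. The data are \emph{compatible} if $u^{(k)}=0$ and $E^{(k)}\times e_3=0$ on $\partial\Omega$ for all $k\geqslant0$. For \eqref{emhd} the same definition is used without $u$.

\begin{thm}\label{thm1}
Let $(u^0,B^0)$ be smooth compatible data, and let $B^0$ be line-tied. Then there is $T>0$ such that the problem \eqref{hall}, \eqref{ibc} has a unique solution $(u,B)\in C^\infty([0,T]\times\overline\Omega)$. If a sequence of such data converges to $(u^0,B^0)$ in $C^\infty$, then the solutions exist on a common time interval and converge there in $C^\infty$. The same statements hold for the electron MHD problem \eqref{emhd}, \eqref{ibc}.
\end{thm}

A line-tied field $\bar B$ is \emph{force-free} if $\curl\bar B=\bar\alpha\bar B$ for a function $\bar\alpha$. In that case $(0,\bar B)$ is a steady solution for $\ff=0$. We say that $\bar B$ satisfies the \emph{energy principle} (see \cite{BFKK}) if there is $c_0>0$ such that
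\begin{equation}\label{EP}
\int_\Omega\big(|\curl A|^2-\bar\alpha A\cdot\curl A\big)\dd x\geqslant c_0\int_\Omega|A|^2\dd x
\end{equation}
for all $A=\zeta\times\bar B$ with $\zeta$ smooth and $\zeta|_{\partial\Omega}=0$.

\begin{thm}\label{thm2}
There is an absolute integer $N$ with the following property. Let $\bar B$ be a line-tied force-free field that satisfies \eqref{EP}. Then there is $\delta=\delta(\bar B,\mu,\kappa)>0$ such that, for all smooth compatible data with
\begin{equation}\label{small}
\|u^0\|_N+\|B^0-\bar B\|_N+\|\ff\|_{C^N}\leqslant\delta,
\end{equation}
the problem \eqref{hall}, \eqref{ibc} has a unique smooth solution on $[0,\infty)$. Moreover, there is a smooth line-tied force-free field $B^\infty$, with the same normal component on $\partial\Omega$ and the same footpoint map as $B^0$, such that
\begin{equation}\label{decay}
\sup_{t\geqslant0}\ \jb{t}^k\big(\|u(t)\|_n+\|B(t)-B^\infty\|_n\big)<\infty\qquad\mbox{for all }k,n\geqslant0.
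\end{equation}
Finally, $\sup_{t\geqslant0}\|(u,B-\bar B)(t)\|_{C^1}$ tends to zero with the left-hand side of \eqref{small}.
\end{thm}

\begin{rem}
The Poincar\'e inequality in $V$, applied in field-line coordinates, gives $\|A\|_0\leqslant C_{\bar B}\|\curl A\|_0$ for the fields in \eqref{EP}. Thus \eqref{EP} holds whenever $C_{\bar B}\|\bar\alpha\|_{L^\infty}<1$. In particular, Theorem \ref{thm2} covers every uniform field with $\bar B_3>0$ and every line-tied current-free field, for all $\mu,\kappa>0$.
\end{rem}

\begin{rem}
Compatibility is necessary for a solution to be smooth up to $t=0$. For \eqref{emhd} it holds for every field that is force-free near the walls. For \eqref{hall} it holds for a plasma at rest in any force-free field, which may then be stirred by $\ff$. The state reached at $t=1$ is again compatible, and the motion is unforced from then on. The proof of Theorem \ref{thm2} also shows that, for every smooth divergence-free field near $\bar B$, some force-free field has the same wall flux and footpoint map.
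\end{rem}

\begin{rem}
Our estimates lose a fixed number of derivatives. For this reason we work in $C^\infty$, and we make no claim about the least regularity needed.
\end{rem}

We now outline the proof. The first equation of \eqref{lin} is of Schr\"odinger type, with $R$ in the role of the imaginary unit. Since $Q$ is symmetric and its domain $V$ does not depend on time, the equation can be differentiated in $t$ without loss. The factor $\sigma$ in \eqref{good} is essential here, because it makes the coefficient of $\xi_t$ constant.

The operator $L$ is not elliptic, and $V$ is not compactly embedded in $L^2$. Two cancellations make up for this. The indefinite part of $Q$ is a helicity, so $Q$ is coercive up to finitely many modes, however large the field is. In addition, $R\partial_1$ and $R\partial_2$ are bounded from $V$ to $V^*$. As a result, one time derivative controls one horizontal derivative. The normal derivatives are then read off from the equations.

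The viscosity only detects the curl of the Lorentz force $\sigma RL\xi$. However, the first equation of \eqref{lin} prescribes this force on the walls, so it can be recovered by integrating along the field lines. We interpolate this weak dissipation against bounded high norms. This is the two-tier idea of \cite{GT}, brought to MHD in \cite{TW}; we use it through time-weighted integrals of the dissipation, as in Zhao \cite{Zh}. Finally, one Nash--Moser iteration produces the local solution, the limiting equilibrium and the global solution.

\section{Preliminaries}\label{sec:pre}

\subsection{Smooth and formal solutions in field-line coordinates}

\begin{lem}\label{lem:formal}
Let $B^0$ be line-tied.
\begin{enumerate}
\item[(1)] For a short time, every smooth solution of \eqref{hall}, \eqref{ibc} has the form \eqref{rep}, with $(\eta,U)$ a smooth solution of \eqref{main}.
\item[(2)] If the data are compatible, there are smooth pairs $v^{(k)}=(\eta^{(k)},U^{(k)})$, $k\geqslant0$, with the following properties. They vanish on $\partial\Omega$, $\eta^{(k)}$ is horizontal, $\dv U^{(k)}=0$ and $v^{(0)}=(0,\cP u^0)$. The function $F(\eta,U)$ is flat whenever $\partial_t^k(\eta,U)|_{t=0}=v^{(k)}$ for all $k$. For each $m$, the pairs $v^{(0)},\dots,v^{(m)}\in C^m$ depend continuously on the data in $H^{N(m)}$, for some integer $N(m)$.
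\end{enumerate}
\end{lem}

\begin{proof}
(1) Since $E\times e_3=0$ on $\partial\Omega$, the component $B_3$ is independent of time there. Since $E\cdot B=0$ and $B_3>0$, it follows that $E=0$ on $\partial\Omega$. For small $t$, the pull-back of $B(t)$ by $\Psi$ has positive third component. Define the horizontal field $\eta$ by requiring $y_3\mapsto y+\eta(t,y)$ to be its field line through $(y_1,y_2,0)$. Then $\cP B$ is vertical and divergence-free, and it equals $be_3$ on the lower wall. So \eqref{rep} holds with $U:=\cP u$, and $F_2=0$.

By \eqref{far}, $\partial_3F_1=-R\curl F_1=0$. On the lower wall $\omega=E=0$, so $F_1=0$ everywhere. On the upper wall \eqref{F1} now gives $\omega=0$, and hence $\eta=0$.

(2) By Borel's lemma there is a smooth divergence-free pair $(u,B)$ with Taylor coefficients $u^{(k)},B^{(k)}$, such that $u=0$ and $B_3=B_3^0$ on $\partial\Omega$. It satisfies \eqref{hall}, \eqref{ibc} up to flat errors. The argument for (1) produces $(\eta,U)$ such that $F$ is flat and $\eta$ is flat on the upper wall. We take $v^{(k)}:=\partial_t^k(\eta,U)|_{t=0}$. Each $v^{(k)}$ is obtained from the data by finitely many differentiations, products, compositions, applications of $\bP$ and integrations of ordinary differential equations. This gives the continuity.
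\end{proof}

\subsection{Estimates for the coefficients}\label{sec:ass}

From here to the end of Section \ref{sec:lsol} we assume that
\begin{equation}\label{ass}
(\eta,U)=(\eta^{\rm s},0)+v^{\rm a}+v,\qquad v\in\bX_T,\qquad |v|_r\leqslant1,\qquad |\nabla\eta|\leqslant1/2.
\end{equation}
Here $\eta^{\rm s}$ is independent of time and $v^{\rm a}$ is supported in $|t|\leqslant1$. Both are fixed and smooth, and they satisfy the same spatial constraints as the elements of $\bX_T$. We consider two cases:
\begin{itemize}
\item[(L)] $0<T\leqslant1$;
\item[(G)] $T=\infty$, $F_1(\eta^{\rm s},0)=0$, and $Q(\xi,\xi)\geqslant c_1\|\xi\|_V^2$ on $V$ for all $t\geqslant0$, with $c_1>0$.
\end{itemize}
The letter $r$ denotes an absolute integer. It will be increased finitely many times, always independently of $n$, and \eqref{ass} refers to its final value. In an estimate of order $n$, the constant in $\lesssim$ may depend on $n,\mu,\kappa,c_1$, on positive lower bounds for $b$ and $\det\nabla\Psi$, and on the $C^{n+r}$ norms of $\Psi,b,\eta^{\rm s},v^{\rm a},\ff$. It never depends on $T$ or $v$. We put $\Lambda_n:=1+|v|_n$.

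By a \emph{coefficient} we mean a smooth function of $y$ and of finitely many derivatives of $(\eta,U)$, such as $\sigma$, $\alpha$ or an entry of $G$.

\begin{lem}\label{lem:coef}
Let $c$ be a coefficient, and let $c^{\rm s}$ be its value at $(\eta^{\rm s},0)$. Then
\begin{equation}\label{c1}
\|c\|_{C^n}+|c-c^{\rm s}|_n\lesssim\Lambda_{n+r}.
\end{equation}
If $\tilde c$ is the time derivative of a coefficient, or a coefficient of $\ell_1$ or $\ell_2$, then
\begin{equation}\label{c2}
|\partial^\beta\tilde c(t,y)|\lesssim\jb{t}^{-2}\Lambda_{|\beta|+r}\qquad\mbox{for }0\leqslant t\leqslant T.
\end{equation}
\end{lem}

\begin{proof}
By the mean value theorem, $c-c^{\rm s}$ is a sum of coefficients multiplied by derivatives of $v^{\rm a}+v$. So \eqref{c1} follows from Lemma \ref{lem:int}. This implies \eqref{c2} in case (L). In case (G) it suffices to check that $\tilde c^{\rm s}=0$, which is clear for time derivatives and for $\ell_1$. At $(\eta^{\rm s},0)$ we have $j_\h=0$, that is, $j=\alpha be_3$. Then $\dv j=0$ gives $\partial_3\alpha=0$, so $\ell_2$ vanishes too.
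\end{proof}

If $X_n$ is a log-convex sequence in the sense of the appendix, then \eqref{prod} and \eqref{ass} give
\begin{equation}\label{tame}
\sum_{k=1}^{n+1}\Lambda_{k+r}X_{n+1-k}\lesssim X_n+\Lambda_{n+r+1}X_0.
\end{equation}
We use this inequality to sum the terms produced by Leibniz's rule.

\subsection{Estimates involving $Q$ and $\cA$}

The integrand of $Q$ is bilinear in $(\xi,\curl\xi)$ and $(\psi,\curl\psi)$. Hence the operators
\begin{equation}\label{bdd}
L:V\to V^*,\quad \sigma RL:V\to H^{-1},\quad \cA:H_0^1\to H^{-1},\quad \ell_1:L^2\to H^{-1},\quad \ell_2:V\to L^2
\end{equation}
are bounded, and so is $\ell_1:H^1\to L^2$. If $k$ tangential derivatives fall on their coefficients, their norms are $\lesssim\Lambda_{k+r}$. For divergence-free $W\in H_0^1$ and $X=\cP^{-1}W$, \eqref{pull} gives
\begin{equation}\label{visc}
(\cA W,W)=\mu\|\curl X\|_0^2=\mu\|\nabla X\|_0^2\gtrsim\|W\|_1^2.
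\end{equation}

Expand horizontal fields in the modes $e^{{\rm i}(k_1y_1+k_2y_2)}\sin(\pi ly_3)$, where $k\in2\pi\mathbb{Z}^2$ and $l\geqslant1$. Let $P_m$ be the projection onto the modes with $|k|^2+\pi^2l^2\leqslant m^2$. It is orthogonal in both $L^2$ and $V$, and it commutes with $R$, $\partial_1$ and $\partial_2$. The next lemma contains the two cancellations. Both are of the div-curl type familiar from compensated compactness \cite{Mu}.

\begin{lem}\label{lem:Q}
There is $m_0\lesssim1$ such that, for all $\xi,\psi\in V$,
\begin{gather}
\|\xi\|_V^2\lesssim Q(\xi,\xi)+C\|P_{m_0}\xi\|_0^2,\label{gard}\\
|(R\partial_i\xi,\psi)|\leqslant\|\xi\|_V\|\psi\|_V,\qquad i=1,2.\label{comp}
\end{gather}
\end{lem}

\begin{proof}
By density we may take $\xi$ and $\psi$ smooth. Write $\xi-P_m\xi=\xi'+\nabla\phi$, where $\Delta\phi=\dv(\xi-P_m\xi)$ and $\phi|_{\partial\Omega}=0$. The field $\xi'$ is divergence-free, and all frequencies of $\xi'$ and $\phi$ exceed $m$. Therefore $\|\xi'\|_0+\|\phi\|_0\leqslant2m^{-1}\|\xi\|_V$. With $c=\sigma^2\alpha$, integration by parts gives
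$$(c\,\xi,\curl\xi)=(cP_m\xi+c\,\xi'-\phi\nabla c,\curl\xi).$$
The right-hand side is at most $C\|c\|_{C^1}(\|P_m\xi\|_0+m^{-1}\|\xi\|_V)\|\xi\|_V$ in absolute value. The first term of $Q(\xi,\xi)$ is $\gtrsim\|\sigma\xi\|_V^2\gtrsim\|\xi\|_V^2$. Taking $m$ large proves \eqref{gard}.

Since $R\xi\cdot\psi=\xi_1\psi_2-\xi_2\psi_1$, integration by parts in $y_1$ and $y_2$ gives
$$(R\partial_i\xi,\psi)=-\int_\Omega\big(\xi_i(\partial_1\psi_2-\partial_2\psi_1)+\psi_i(\partial_1\xi_2-\partial_2\xi_1)\big)\dd y.$$
Now \eqref{comp} follows from $\pi\|\cdot\|_0\leqslant\|\cdot\|_V$.
\end{proof}

\section{A priori energy estimates}\label{sec:en}

In this section $h\in\bY_T$, and $Y=(\xi,W)$ is a smooth solution of \eqref{lin}. No decay of $Y$ is assumed. Our aim is to bound $|Y|_n$ by
$$K_n:=|h|_{n+r}+\Lambda_{n+r}|h|_r.$$
For electron MHD only case (L) is needed. One deletes $W$ and the second equation of \eqref{lin} throughout.

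\subsection{Energy estimates for the temporal derivatives}

Define
$$\cE_n(t)^2:=\sum_{k\leqslant n}\Big(\sup_{t'\leqslant t}\big(\|\partial_t^k\xi\|_V^2+\|\partial_t^kW\|_0^2\big)(t')+\int_0^t\|\partial_t^kW\|_1^2\dd t'\Big).$$
For each $t$ this is a log-convex sequence. The fundamental theorem of calculus gives
\begin{equation}\label{W1}
\|\partial_t^kW(t)\|_1\lesssim\cE_{k+1}(t).
\end{equation}

\begin{lem}\label{lem:time}
For every $n\geqslant0$ we have $\sup_t\cE_n(t)\lesssim K_n$.
\end{lem}

\begin{proof}
Put $\tilde\xi:=\partial_t^n\xi$ and $\tilde W:=\partial_t^nW$. With brackets denoting commutators of operators,
\begin{equation}\label{linn}
R(\tilde\xi_t+\sigma R\tilde W)+\kappa L\tilde\xi=\tilde f,\qquad G\tilde W_t+\cA\tilde W+\sigma RL\tilde\xi+\nabla\partial_t^nq=\tilde g,
\end{equation}
where
\begin{align*}
\tilde f&:=\partial_t^nf+[\partial_t^n,\sigma]W_\h-\kappa[\partial_t^n,L]\xi,\\
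\tilde g&:=\partial_t^n(g-\ell_1W-\ell_2\xi)-[\partial_t^n,G]W_t-[\partial_t^n,\cA]W-[\partial_t^n,\sigma RL]\xi.
\end{align*}
Every coefficient in $\tilde f$ and $\tilde g$ obeys \eqref{c2}. Let $M_0:=|h|_r$, and for $n\geqslant1$ let
$$M_n:=|h|_{n+r}+\Lambda_{n+r}\sup_t\cE_0+\sup_t\cE_{n-1}.$$
By \eqref{bdd} and \eqref{W1}, a commutator term with $k\geqslant1$ derivatives on the coefficient is $\lesssim\jb{t}^{-2}\Lambda_{k+r}\cE_{n-k}$ in $\tilde f$. It is $\lesssim\jb{t}^{-2}\Lambda_{k+r}\cE_{n+1-k}$ in $\tilde f_t$ and in $\tilde g$. Here the norms are those of $V^*$ and $H^{-1}$ respectively. The terms containing $\ell_1$ and $\ell_2$ are $\lesssim\jb{t}^{-2}\Lambda_{k+r}\cE_{n-k}$, with $k\geqslant0$. So \eqref{tame} gives
\begin{equation}\label{src}
\|\tilde f\|_{V^*}\lesssim\jb{t}^{-2}M_n,\qquad \|\tilde f_t\|_{V^*}+\|\tilde g\|_{-1}\lesssim\jb{t}^{-2}(\cE_n+M_n).
\end{equation}

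Test the first equation of \eqref{linn} with $\kappa^{-1}(\tilde\xi_t+\sigma R\tilde W)\in V$. Its first term drops out, because $R$ is skew. Test the second equation with $\tilde W$. The coupling terms are $Q(\tilde\xi,\sigma R\tilde W)$ and $-Q(\tilde\xi,\sigma R\tilde W)$, and they cancel. Thus the functional
$$\mathcal{H}_n:=\tfrac12Q(\tilde\xi,\tilde\xi)+\tfrac12(G\tilde W,\tilde W)-\kappa^{-1}(\tilde f,\tilde\xi)$$
satisfies
\begin{equation}\label{id}
\begin{aligned}
\frac{\rm d}{{\rm d}t}\mathcal{H}_n+(\cA\tilde W,\tilde W)={}&\tfrac12Q_t(\tilde\xi,\tilde\xi)+\tfrac12(G_t\tilde W,\tilde W)-\kappa^{-1}(\tilde f_t,\tilde\xi)\\
&+\kappa^{-1}(\tilde f,\sigma R\tilde W)+(\tilde g,\tilde W).
\end{aligned}
\end{equation}
By \eqref{c2}, \eqref{visc} and \eqref{src}, the right-hand side is at most
$$\tfrac12(\cA\tilde W,\tilde W)+C\jb{t}^{-2}(\cE_n^2+M_n^2).$$
In case (G) the form $Q$ is coercive. In case (L) we use \eqref{gard}. Applying $P_{m_0}$ to the first equation of \eqref{linn} gives $\|P_{m_0}\tilde\xi_t\|_0\lesssim\cE_n+M_n$, and hence, for $t\leqslant1$,
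$$\|P_{m_0}\tilde\xi(t)\|_0^2\lesssim M_n^2+\int_0^t\cE_n^2\dd t'.$$
In both cases, integrating \eqref{id} and applying Young's inequality to $(\tilde f,\tilde\xi)$ gives
$$\cE_n(t)^2\lesssim M_n^2+\int_0^t\jb{t'}^{-2}\cE_n(t')^2\dd t'.$$
Gronwall's inequality yields $\cE_n\lesssim M_n$. The lemma follows by induction on $n$.
\end{proof}

\subsection{Energy estimates for the horizontal derivatives}

Define
$$\cT_n:=\sum_{|\beta|\leqslant n}\sup_t\big(\|Z^\beta\xi\|_V+\|Z^\beta W\|_1\big).$$

\begin{lem}\label{lem:hor}
For every $n\geqslant0$ we have $\cT_n\lesssim K_n$.
\end{lem}

\begin{proof}
The terms with only time derivatives are bounded by Lemma \ref{lem:time} and \eqref{W1}. In particular $\cT_0\lesssim|h|_r$. Let $n\geqslant1$ and assume the estimate of order $n-1$, so that
$$M:=\cT_{n-1}+\Lambda_{n+r}\cT_0+|h|_n\lesssim K_n.$$
Let $Z^\beta=\partial_iZ^{\beta'}$, with $|\beta|=n$ and $i\in\{1,2\}$. We argue at a fixed time. The first equation of \eqref{lin} gives
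$$\kappa LZ^\beta\xi=-R\partial_iZ^{\beta'}\xi_t+\big(\partial_iZ^{\beta'}(\sigma W_\h)+Z^\beta f-\kappa[Z^\beta,L]\xi\big).$$
By \eqref{bdd} and \eqref{tame}, the expression in parentheses has $V^*$ norm $\lesssim M$. Also $\|P_{m_0}Z^\beta\xi\|_0\leqslant m_0\|Z^{\beta'}\xi\|_0\lesssim M$. Testing with $Z^\beta\xi$ and using both parts of Lemma \ref{lem:Q}, we obtain
\begin{equation}\label{h1}
\|Z^\beta\xi\|_V\lesssim\|Z^{\beta'}\partial_t\xi\|_V+M.
\end{equation}
The second equation of \eqref{lin} gives
\begin{align*}
\cA Z^\beta W+\nabla Z^\beta q={}&-\sigma RLZ^\beta\xi+\partial_iZ^{\beta'}(g-GW_t-\ell_1W-\ell_2\xi)\\
&-[Z^\beta,\cA]W-[Z^\beta,\sigma RL]\xi.
\end{align*}
We estimate the right-hand side in $H^{-1}$ and test with the divergence-free field $Z^\beta W$. By \eqref{visc},
\begin{equation}\label{h2}
\|Z^\beta W\|_1\lesssim\|Z^\beta\xi\|_V+\|Z^{\beta'}\partial_tW\|_0+M.
\end{equation}
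Together, \eqref{h1} and \eqref{h2} replace one horizontal derivative by one time derivative. After at most $n$ steps only time derivatives remain.
\end{proof}

\subsection{Energy estimates for the normal derivatives}

\begin{lem}\label{lem:nor}
For every $n\geqslant0$,
$$\cN_n:=\sum_{|\beta|\leqslant n}\sup_t\big(\|\partial^\beta Y\|_3+\|\partial^\beta Y_t\|_1\big)\lesssim K_n.$$
In particular, $\|Y\|_{C^n(I_T\times\overline\Omega)}\lesssim K_n$.
\end{lem}

\begin{proof}
\textbf{Step 1. Solving for $\partial_3^3Y$.} The coefficient of $\partial_3^2$ in $L$ is $-\sigma^2R^\top GR$, which is negative definite on horizontal vectors. We solve the first equation of \eqref{lin} for $\partial_3^2\xi$ and differentiate in $y_3$.

Next we apply $-R\curl$ to the second equation, which removes $q$. We substitute $\partial_3^3W_3=-\partial_3^2(\partial_1W_1+\partial_2W_2)$ and the expression just found for $\partial_3^3\xi$. The coefficient of $\partial_3^3W_\h$ is then the horizontal block of $-\mu(RG)^\top G(RG)$. This block is negative definite: if $X$ is horizontal and $RGX=0$, then $GX\cdot X=0$, so $X=0$. We arrive at
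\begin{equation}\label{CK}
\partial_3^3Y=\sum_{|\gamma|\leqslant3,\ \gamma_3\leqslant2}c_\gamma\partial_y^\gamma Y+\sum_{|\gamma|\leqslant1}\big(c'_\gamma\partial_y^\gamma Y_t+c''_\gamma\partial_y^\gamma h\big),
\end{equation}
where the entries of the matrices $c_\gamma,c'_\gamma,c''_\gamma$ are coefficients.

\textbf{Step 2. Induction.} Suppose that the lemma holds for all orders below $n$. Apply $\partial^\beta$ with $|\beta|=n$ to \eqref{CK}. The commutators are absent if $n=0$, and otherwise they are $\lesssim\cN_{n-1}+\Lambda_{n+r}\cN_0\lesssim K_n$ in $L^2$. The terms containing $h$ are $\lesssim K_n$. Using \eqref{mixed} to absorb the first sum, we get
\begin{equation}\label{n1}
\|\partial^\beta Y\|_3+\|\partial^\beta Y_t\|_1\lesssim\sum_{|\gamma|\leqslant3,\ \gamma_3=0}\|\partial_y^\gamma\partial^\beta Y\|_0+\|\partial^\beta Y_t\|_1+K_n.
\end{equation}
If $\partial^\beta$ is tangential, the right-hand side is $\lesssim\cT_{n+3}+K_n$, and Lemma \ref{lem:hor} applies. If $\partial^\beta=\partial_3\partial^{\beta'}$, it is
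$$\lesssim\sum_{Z\in\{\partial_t,\partial_1,\partial_2\}}\|Z\partial^{\beta'}Y\|_3+\cN_{n-1}+K_n.$$
Each $Z\partial^{\beta'}$ has order $n$ and contains one normal derivative fewer than $\partial^\beta$. A second induction, on the number of normal derivatives, finishes the proof.
\end{proof}

\subsection{Time decay}

\begin{lem}\label{lem:dec}
For every $n\geqslant0$ we have $|Y|_n\lesssim K_n$.
\end{lem}

\begin{proof}
In case (L) this is Lemma \ref{lem:nor}. Consider case (G). Let $n\geqslant24$, and put
$$\nu:=n/6-3,\qquad e(t):=\|\xi\|_V^2+\|W\|_0^2.$$

\textbf{Step 1. The velocity controls the field.} Let $X:=\sigma RL\xi$. On $\partial\Omega$ we have $\xi_t=W=0$, so the first equation of \eqref{lin} gives $X=\sigma Rf/\kappa$ there. Since $X$ is horizontal, the second equation gives
$$\partial_3X=-R\curl\big(g-GW_t-\cA W-\ell_1W-\ell_2\xi\big).$$
By coercivity, $\|\xi\|_V^2\lesssim(L\xi,\xi)\lesssim\|X\|_0\|\xi\|_V$. Integrating $\partial_3X$ from the lower wall and using \eqref{c2}, we find
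\begin{equation}\label{obs}
e\lesssim\|W_t\|_1^2+\|W\|_3^2+\jb{t}^{-4}\|\xi\|_2^2+\jb{t}^{-n/6}K_n^2.
\end{equation}
Let $\Omega_i:=(i,i+1)\times\Omega$ and $\lambda_i:=\jb{i}^{1/12}$ for integers $i\geqslant0$. By Lemma \ref{lem:nor}, $\|Y\|_{H^n(\Omega_i)}\lesssim K_n$. We apply the interpolation inequality
$$\|\phi\|_{H^3(\Omega_i)}\lesssim\lambda_i^3\|\phi\|_{L^2(\Omega_i)}+\lambda_i^{3-n}\|\phi\|_{H^n(\Omega_i)}$$
to $W$ and $\xi$. Then \eqref{obs} yields
\begin{equation}\label{obs2}
\jb{i}^{-1/2}\int_i^{i+1}e\dd t\lesssim\int_i^{i+1}\big(\|W\|_0^2+\jb{t}^{-4}e\big)\dd t+\jb{i}^{-n/6}K_n^2.
\end{equation}

\textbf{Step 2. The weighted dissipation.} Identity \eqref{id} of order zero gives
$$\frac{\rm d}{{\rm d}t}\mathcal{H}_0+c\|W\|_1^2\lesssim\jb{t}^{-1}e+\jb{t}\big(\|h\|_0^2+\|h_t\|_0^2\big)\lesssim\jb{t}^{-1}e+\jb{t}^{1-n/6}K_n^2.$$
Moreover, $-\|f\|_0^2\lesssim\mathcal{H}_0\lesssim e+\|f\|_0^2$. Multiplying by $\jb{t}^\nu$ and integrating up to an integer time $k$, we obtain
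\begin{equation}\label{wd}
\int_0^k\jb{t}^\nu\|W\|_0^2\dd t\lesssim\int_0^k\jb{t}^{\nu-1}e\dd t+K_n^2.
\end{equation}

\textbf{Step 3. Conclusion.} Multiply \eqref{obs2} by $\jb{i}^\nu$, sum over $i<k$, and insert \eqref{wd}. The result is
$$\int_0^k\jb{t}^{\nu-1/2}e\dd t\lesssim\int_0^k\jb{t}^{\nu-1}e\dd t+K_n^2.$$
Beyond a time that depends only on the implicit constant, the integral on the right is absorbed by the left. Before that time we use $e\lesssim K_0^2$. Letting $k\to\infty$, we get $\|Y\|_{L^2(\Omega_i)}\lesssim\lambda_i^{21-n}K_n$. Interpolation with the bound in $H^{n-21}(\Omega_i)$ and Sobolev's inequality now give
$$\|Y\|_{C^l(\Omega_i)}\lesssim\|Y\|_{H^{l+3}(\Omega_i)}\lesssim\lambda_i^{l+24-n}K_n,\qquad 0\leqslant l\leqslant n-24.$$
Thus $|Y|_{n-24}\lesssim K_n$. It remains to increase $r$ by $24$.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{sec:pf}

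\subsection{Solvability of the linear problem}\label{sec:lsol}

We need a stationary case in addition to (L) and (G):
\begin{itemize}
\item[(S)] All functions are independent of time, and $U=\eta^{\rm s}=v^{\rm a}=0$. The form $Q$ is coercive on $V$. We take $v=\eta$ and $F=F_1$, the norm $|\cdot|_n$ is that of $C^n(\overline\Omega)$, and \eqref{lin} is replaced by $\kappa L\xi=f$, $\xi|_{\partial\Omega}=0$. The space $\bY_T$ is replaced by the smooth horizontal fields, and $\bX_T$ by those that vanish on $\partial\Omega$.
\end{itemize}

\begin{pro}\label{pro:lin}
In each of the cases {\rm(L)}, {\rm(G)} and {\rm(S)}, and for every $h\in\bY_T$, the linear problem has a solution $Y\in\bX_T$, and
\begin{equation}\label{tl}
|Y|_n\lesssim|h|_{n+r}+\Lambda_{n+r}|h|_r\qquad\mbox{for all }n\geqslant0.
\end{equation}
\end{pro}

\begin{proof}
Consider (L) and (G). By Lemma \ref{lem:dec} it suffices to construct a smooth solution.

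Let $\mathcal{W}_m$ be increasing finite-dimensional spaces of smooth divergence-free fields vanishing on $\partial\Omega$, whose union is dense among the divergence-free fields in $H_0^1$. For $m\geqslant m_0$, we seek $\xi(t)\in P_mV$ and $W(t)\in\mathcal{W}_m$, zero for $t\leqslant0$, such that
\begin{align*}
\big(R(\xi_t+P_m\sigma RW),\psi\big)+\kappa Q(\xi,\psi)&=(f,\psi),\\
(GW_t+\cA W+\ell_1W+\ell_2\xi,\phi)-Q(\xi,P_m\sigma R\phi)&=(g,\phi)
\end{align*}
for all $\psi\in P_mV$ and $\phi\in\mathcal{W}_m$. Since $R$ is invertible on $P_mV$ and $G$ is positive, this is a linear system of ordinary differential equations with smooth coefficients.

The proof of Lemma \ref{lem:time} applies to this system with the test functions $\tilde\xi_t+P_m\sigma R\tilde W$ and $\tilde W$. Its constants do not depend on $m$, because $P_m$ is a contraction in $L^2$ and in $V$. Letting $m\to\infty$ along a subsequence, we get a weak solution of \eqref{lin} all of whose time derivatives are bounded in $V\times H_0^1$.

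Next we repeat \eqref{h1} and \eqref{h2} with $\partial_i$ replaced by a difference quotient. Inequality \eqref{comp} still holds, since a difference quotient is $\partial_i$ composed with an average of horizontal translations. By induction on the number of horizontal derivatives, every $Z^\beta Y$ is bounded in $V\times H_0^1$. So $Y$ is a smooth function of $(t,y_1,y_2)$ with values in $H^1(0,1)$. Equation \eqref{CK} holds in the sense of distributions, and it improves $H^k(0,1)$ to $H^{k+1}(0,1)$ for each $k\geqslant1$. Hence $Y$ is smooth.

In case (S), the Lax--Milgram theorem gives a solution with $\|\xi\|_V\lesssim\|f\|_0$. This bound takes the place of Lemma \ref{lem:time}. The regularity argument above and the proofs of Lemmas \ref{lem:hor} and \ref{lem:nor} then apply, with all terms containing $\partial_t$ or $W$ deleted.
\end{proof}

\subsection{Solvability of the nonlinear problem}

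In cases (L) and (G), suppose that $F((\eta^{\rm s},0)+v^{\rm a})$ is flat, and set
$$\cF(v):=\mathbf{1}_{\{t\geqslant0\}}F\big((\eta^{\rm s},0)+v^{\rm a}+v\big),\qquad v\in\bX_T.$$
This function is smooth, because $v$ is flat. In case (S), set $\cF(\eta):=F_1(\eta,0)$.

\begin{pro}\label{pro:non}
Let $d\geqslant2r$ and $0<\rho\leqslant1$. Suppose that \eqref{ass} and one of {\rm(L)}, {\rm(G)}, {\rm(S)} hold for all $v\in\bX_T$ with $|v|_d\leqslant\rho$. Then there is $\delta_0>0$ such that, if $|\cF(0)|_0\leqslant\delta_0$, the equation $\cF(v)=0$ has a solution $v\in\bX_T$ with $|v|_d\leqslant\rho$.

The number $\delta_0$ is independent of $T$. It depends on $\Psi,b,\eta^{\rm s},v^{\rm a},\ff$ only through the lower bounds in Section \ref{sec:ass} and a bound for their norms in $C^{100d^2+2r}$. The norms $|v|_n$ stay bounded when these functions range over a bounded subset of $C^\infty$ with the same lower bounds.
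\end{pro}

\begin{proof}
We check the hypotheses of Lemma \ref{lem:NM}. The smoothing operators are provided by Lemma \ref{lem:S}. The projection $\bP$ commutes with $\partial_t$ and is bounded on every $H^k$ (see \cite{Te}), so $|\bP X|_n\lesssim|X|_{n+2}$. In case (G) we have $F(\eta^{\rm s},0)=0$ when $\ff=0$, and the force term has compact support in time. Hence \eqref{c1} gives, in all cases,
$$|\cF(v)|_n\lesssim\Lambda_{n+r}.$$

Let $Y$ be the solution given by Proposition \ref{pro:lin} for $h=-(\sigma^{-1}R\cF_1(v),\cF_2(v))$. Let $k(v)\in\bX_T$ be the variation that corresponds to $Y$ under \eqref{good}. By \eqref{tl} and Lemma \ref{lem:int},
$$|k(v)|_n\lesssim|\cF(v)|_{n+r}+\Lambda_{n+r}|\cF(v)|_r\lesssim\Lambda_{n+2r}.$$
This proves \eqref{N1}.

For the variation $k(v)$, the sum $\cF(v)+\cF'(v)k(v)$ consists only of the contributions of the braces in \eqref{dF1} and \eqref{dF2}. Therefore
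$$|\cF(v)+\cF'(v)k(v)|_0\lesssim|\cF(v)|_r|k(v)|_r.$$
Finally, Taylor's formula gives $|\cF'(v)l|_0\lesssim|l|_r$ and $|\cF(v+l)-\cF(v)-\cF'(v)l|_0\lesssim|l|_r^2$. These three inequalities imply \eqref{N2}.
\end{proof}

\subsection{Local well-posedness}

We prove Theorem \ref{thm1}. For electron MHD the proof is the same with $U$ and $F_2$ omitted. Fix $\chi\in C_c^\infty(-1,1)$ with $\chi=1$ on $[-1/2,1/2]$.

\textbf{Existence.} Take $\eta^{\rm s}=0$ and
\begin{equation}\label{borel}
v^{\rm a}:=\sum_{k\geqslant0}\chi(t/\epsilon_k)\frac{t^k}{k!}v^{(k)},
\end{equation}
with $v^{(k)}$ from Lemma \ref{lem:formal}. Choose $\epsilon_k\in(0,1]$ so small that the series converges in $C^\infty$ and the gradient of its first member is at most $1/4$. This is possible since $\eta^{(0)}=0$. Take $d=2r$ and $\rho$ small enough for \eqref{ass}. Since $F(v^{\rm a})$ is flat, $|\cF(0)|_0\to0$ as $T\to0$, whereas $\delta_0$ does not depend on $T$. So Proposition \ref{pro:non}, in case (L), gives a smooth solution of \eqref{main} on some interval $[0,T]$.

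\textbf{Uniqueness.} Two smooth solutions with the same data have the same Taylor series at $t=0$. By Lemma \ref{lem:formal}, for small $T$ they correspond to solutions $v^1,v^2$ of \eqref{main}. Their difference $k=v^2-v^1$, extended by zero, lies in $\bX_T$.

Linearize at $v^1$; that is, take $\eta^{\rm s}=v=0$ and let $v^{\rm a}$ be a smooth extension of $v^1$. The braces in \eqref{dF1} and \eqref{dF2} vanish, because $F(v^1)=0$. So the pair $Y$ associated with $k$ by \eqref{good} solves \eqref{lin}, with $h$ given by the quadratic Taylor remainder of $F$. By \eqref{prod} we have $|h|_n\leqslant C_n|k|_0|k|_{n+r}$. Lemma \ref{lem:dec} then gives
$$|k|_0\leqslant C|k|_{3r}|k|_0,$$
with $C$ independent of $T$. Since $k$ is flat, $|k|_{3r}\to0$ as $T\to0$. Hence $k=0$ for a short time. The field we constructed is line-tied at every time, so the argument can be restarted at any time up to which the two solutions agree. The force plays no role in it. Thus the solutions agree on their common interval of existence.

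\textbf{Continuous dependence.} For a convergent sequence of data, $\Psi$, $b$ and each $v^{(k)}$ converge in $C^\infty$. We may therefore use the same $\epsilon_k$ and the same $T$ for the whole sequence. By Proposition \ref{pro:non} the solutions are bounded in $C^\infty([0,T]\times\overline\Omega)$. Every subsequential limit solves the limiting problem, so the whole sequence converges by uniqueness. \hfill$\Box$

\subsection{Global stability}

We prove Theorem \ref{thm2}. Let $\bar\Psi,\bar b$ be associated with $\bar B$ as in Section \ref{sec:ref}. For small $\delta$ the field $B^0$ is line-tied, and $(\Psi,b)\to(\bar\Psi,\bar b)$ in $C^{N-3}$ as $\delta\to0$.

\textbf{Step 1. Coercivity.} Evaluate $Q$ at $(\Psi,b,\eta,U)=(\bar\Psi,\bar b,0,0)$. Then $\alpha=\bar\alpha\circ\bar\Psi$. For smooth $\xi\in V$, define $A$ by $\bar\Psi^*A=\sigma\xi$. This field is orthogonal to $\bar B$ and vanishes on $\partial\Omega$, so it is admissible in \eqref{EP}. By \eqref{pull}, $Q(\xi,\xi)$ equals the left-hand side of \eqref{EP}. Combining \eqref{EP} with the elementary bound $Q(\xi,\xi)\geqslant\frac12\|\curl A\|_0^2-C\|A\|_0^2$, we get
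$$Q(\xi,\xi)\gtrsim\|\curl A\|_0^2\gtrsim\|\xi\|_V^2.$$
The space $V$ is fixed, and the coefficients of $Q$ depend continuously on $(\Psi,b,\eta,U)\in C^3$. Hence there are $c_1>0$ and $\varepsilon_0\in(0,1)$ such that $Q(\xi,\xi)\geqslant c_1\|\xi\|_V^2$ and $|\nabla\eta|\leqslant1/2$ whenever
\begin{equation}\label{near}
\|(\Psi-\bar\Psi,b-\bar b)\|_{C^3}\leqslant\varepsilon_0,\qquad \|(\eta,U)\|_{C^3(\overline\Omega)}\leqslant3\varepsilon_0.
\end{equation}
Fix $d:=2r$, $\rho\in(0,\varepsilon_0]$ and $m:=100d^2+2r$. Let $\delta_0$ be the number given by Proposition \ref{pro:non} in case (G), under the assumption that $\Psi-\bar\Psi$, $b-\bar b$, $\eta^{\rm s}$, $v^{\rm a}$ and $\ff$ have $C^m$ norms at most $\varepsilon_0$. A number $\varepsilon\in(0,\rho]$ will be fixed in Step 3.

\textbf{Step 2. The limiting equilibrium.} Apply Proposition \ref{pro:non} in case (S), with $m$ and $\varepsilon$ in place of $d$ and $\rho$. Its hypotheses hold by \eqref{near}, and its threshold is uniform in $B^0$ if $N\geqslant100m^2+2r+3$. Furthermore,
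$$\cF(0)=\kappa\Psi^*(\curl B^0\times B^0)\to0\quad\mbox{uniformly as }\delta\to0.$$
So for small $\delta$ there is a smooth horizontal field $\eta^{\rm s}$ such that
$$F_1(\eta^{\rm s},0)=0,\qquad \eta^{\rm s}|_{\partial\Omega}=0,\qquad \|\eta^{\rm s}\|_{C^m}\leqslant\varepsilon.$$
Let $B^\infty$ be the field defined by \eqref{rep} with $\eta=\eta^{\rm s}$. By \eqref{F1} it is force-free. It is line-tied, with the wall flux and the footpoint map of $B^0$. This step does not use the compatibility conditions.

\textbf{Step 3. The global solution.} Let $v^{\rm a}$ be the series \eqref{borel} minus $(\chi(t)\eta^{\rm s},0)$. Take $\epsilon_k=1$ for $k\leqslant m$. For $k>m$, take $\epsilon_k$ so small that the $k$th term has $C^{k-1}$ norm at most $2^{-k}\varepsilon$. The time derivatives of $(\eta^{\rm s},0)+v^{\rm a}$ at $t=0$ are the $v^{(k)}$, so $F((\eta^{\rm s},0)+v^{\rm a})$ is flat.

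All the $v^{(k)}$ vanish for the data $(0,\bar B)$. Thus, if $N\geqslant N(m)$ and $\delta$ is small, Lemma \ref{lem:formal} gives $\|v^{\rm a}\|_{C^m}\leqslant C\varepsilon$. Since $F(\eta^{\rm s},0)=0$ in the absence of a force,
$$|\cF(0)|_0\leqslant C\big(\|v^{\rm a}\|_{C^r}+\|\ff\|_{C^r}\big)\leqslant C'(\varepsilon+\delta).$$
We first choose $\varepsilon$, and then $\delta$, so that $\|v^{\rm a}\|_{C^m}\leqslant\rho$ and $|\cF(0)|_0\leqslant\delta_0$. Proposition \ref{pro:non}, in case (G), gives $v\in\bX_\infty$ with $|v|_d\leqslant\rho$ such that $(\eta^{\rm s},0)+v^{\rm a}+v$ solves \eqref{main} for all $t\geqslant0$.

For $t\geqslant1$ we have $(\eta-\eta^{\rm s},U)=v$, and every derivative of $v$ decays faster than any power of $t$. The maps $\Phi(t)$ and their inverses are bounded in every $C^n$, so \eqref{decay} follows from \eqref{rep}. Uniqueness was proved in the previous subsection. Finally, $\|(\eta,U)(t)\|_{C^3}\leqslant3\rho$ for all $t$, and $\rho$ can be taken arbitrarily small by reducing $\delta$. This gives the last assertion. All the conditions imposed on $N$ depend only on $r$. \hfill$\Box$

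\appendix
\section{Analysis tools}

We call a nondecreasing sequence $X_n\geqslant0$ \emph{log-convex} if $X_n^2\leqslant C_nX_{n-1}X_{n+1}$ for $n\geqslant1$. Then $X_k\lesssim X_0^{1-k/n}X_n^{k/n}$ for $0\leqslant k\leqslant n$. For two such sequences, Young's inequality gives
\begin{equation}\label{prod}
X_kX'_{n-k}\lesssim X_0X'_n+X_nX'_0.
\end{equation}

\begin{lem}[Interpolation and products]\label{lem:int}
The sequences $\|v\|_{C^n}$, $|v|_n$, $\Lambda_n$, $\cE_n(t)$, $\cT_n$ and $\cN_n$ are log-convex, with constants independent of $T$ and $t$. Moreover,
$$|cv|_n\lesssim\|c\|_{C^0}|v|_n+\|c\|_{C^n}|v|_0.$$
If $\Gamma$ is smooth and $\phi$ takes values in a fixed compact set, then $\|\Gamma(\cdot,\phi)\|_{C^n}\lesssim1+\|\phi\|_{C^n}$. Finally, for every $\epsilon>0$,
\begin{equation}\label{mixed}
\sum_{|\gamma|\leqslant3,\ \gamma_3\leqslant2}\|\partial_y^\gamma\phi\|_0\leqslant\epsilon\|\partial_3^3\phi\|_0+C_\epsilon\sum_{|\gamma|\leqslant3,\ \gamma_3=0}\|\partial_y^\gamma\phi\|_0.
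\end{equation}
\end{lem}

\begin{proof}
Landau's inequality $\|\phi'\|^2\lesssim\|\phi\|(\|\phi\|+\|\phi''\|)$ holds in $L^2$ and $L^\infty$ for Banach-valued functions on an interval of length at least one. We apply it in each variable. In $t$ the interval is a half-line or the whole line, which gives the uniformity in $T$. For the weighted norms, note that $|v|_n$ is equivalent to
$$\sup_{t\in I_T}\Big(\|v\|_{C^n([t-1,t]\times\overline\Omega)}+\jb{t}^{n/12}\|v\|_{C^0([t-1,t]\times\overline\Omega)}\Big).$$
The product and composition estimates follow from Leibniz's rule, the chain rule and \eqref{prod}. For \eqref{mixed}, expand in Fourier series in $(y_1,y_2)$ and use the inequality
$$\jb{k}^{3-l}\|\partial_3^l\hat\phi\|_{L^2(0,1)}\leqslant\epsilon\|\partial_3^3\hat\phi\|_{L^2(0,1)}+C_\epsilon\jb{k}^3\|\hat\phi\|_{L^2(0,1)},\qquad l\leqslant2,$$
for each horizontal frequency $k$.
\end{proof}

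\begin{lem}[Smoothing operators]\label{lem:S}
Let $d\geqslant2$ and $n_*:=100d^2$. There are linear maps $S_\theta:\bX_T\to\bX_T$, $\theta\geqslant1$, such that, uniformly in $T$,
\begin{equation}\label{S}
|S_\theta k|_{n+d}\leqslant C_n\theta^{2d}|k|_n\quad(n\geqslant0),\qquad |k-S_\theta k|_d\leqslant C_0\theta^{2d-n_*}|k|_{n_*}.
\end{equation}
\end{lem}

\begin{proof}
Extend $k$ across the walls by Seeley's operator \cite{Se}, which acts only in $y_3$ and is bounded on every $C^n$. Choose $\varrho\in C_c^\infty((0,1)\times\mathbb{R}^3)$ with integral one and with vanishing moments of orders $1,\dots,n_*$. Put $\varrho_\theta:=\theta^4\varrho(\theta\,\cdot)$ and
$$S^0_\theta k:=\chi\big(\jb{t}^{1/12}/\theta\big)\,\varrho_\theta*k.$$
The convolution uses only earlier times. So it is defined on $I_T$, and it vanishes for $t\leqslant0$. The weight $\jb{t}^{1/12}$ is at most $\theta$ on the support of the cutoff, and at least $\theta/2$ where the cutoff differs from one. The standard estimates for mollifiers therefore give
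$$|S_\theta^0k|_{n+l}\lesssim\theta^l|k|_n,\qquad |k-S_\theta^0k|_l\lesssim\theta^{l-n_*}|k|_{n_*}\qquad(l\leqslant n_*).$$
To restore the constraints, let $\Pi(\eta,U):=\big(\eta-(1-y_3)\eta|_{y_3=0}-y_3\eta|_{y_3=1},\ U'\big)$, where
$$-\Delta U'+\nabla q=-\Delta U,\qquad \dv U'=0,\qquad U'|_{\partial\Omega}=0.$$
Stokes regularity \cite{Te} gives $\|U'\|_l\lesssim\|U\|_l$ for $l\geqslant1$, and hence $|\Pi k|_n\lesssim|k|_{n+2}$. Since $\Pi$ is the identity on $\bX_T$, the operator $S_\theta:=\Pi S_\theta^0$ satisfies \eqref{S}. In case (S), omit the variable $t$ and the cutoff.
\end{proof}

The last lemma is a version of the Nash--Moser theorem with an approximate right inverse, in the sense of Zehnder \cite{Ze} and Hamilton \cite{Ha}. We include a proof, along the lines of \cite{SR}, because we need to know what the constants depend on.

\begin{lem}[Nash--Moser iteration]\label{lem:NM}
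Let $\bX$ and $\bY$ be Fr\'echet spaces with log-convex norms $|\cdot|_n$, and let $\bX$ carry operators that satisfy \eqref{S}. Let $\mathbb{B}:=\{v\in\bX:|v|_d\leqslant\rho\}$, and let $\cF:\mathbb{B}\to\bY$ be continuous with respect to the norm $|\cdot|_0$ of $\bY$. Suppose that for each $v\in\mathbb{B}$ there is $k(v)\in\bX$ such that
\begin{gather}
|\cF(v)|_n+|k(v)|_n\leqslant C_n(1+|v|_{n+d}),\qquad |k(v)|_0\leqslant C_0|\cF(v)|_d,\label{N1}\\
|\cF(v+l)|_0\leqslant C_0\big(|l-k(v)|_d+|l|_d^2+|\cF(v)|_d|k(v)|_d\big)\qquad\mbox{if }v+l\in\mathbb{B}.\label{N2}
\end{gather}
Then there is $\delta_0>0$, depending only on $d$, $\rho$ and the constants of order at most $n_*$, such that $\cF$ has a zero $v\in\mathbb{B}$ whenever $|\cF(0)|_0\leqslant\delta_0$. Each $|v|_n$ is bounded in terms of $d$, $\rho$ and the constants.
\end{lem}

\begin{proof}
Let $\theta_0$ be large, $\delta_0:=\theta_0^{-1}$ and $\theta_{i+1}:=\theta_i^{3/2}$. Put $v_0:=0$, $k_i:=k(v_i)$ and $v_{i+1}:=v_i+S_{\theta_i}k_i$. We show by induction that
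\begin{equation}\label{ind}
v_i\in\mathbb{B},\qquad |\cF(v_i)|_0\leqslant\theta_i^{-1},\qquad 1+|v_i|_{n_*+d}\leqslant\theta_i^{5d}.
\end{equation}
Assume this up to the index $i$. By \eqref{N1}, $|\cF(v_i)|_{n_*}+|k_i|_{n_*}\leqslant C\theta_i^{5d}$. Since $(1+5d)d/n_*\leqslant0.06$, interpolation gives first $|\cF(v_i)|_d+|k_i|_0\leqslant C\theta_i^{-0.94}$, and then $|k_i|_d\leqslant C\theta_i^{-7/8}$. By \eqref{S},
$$|k_i-S_{\theta_i}k_i|_d\leqslant C\theta_i^{7d-n_*}\leqslant C\theta_i^{-2}.$$
Thus $|v_{i+1}-v_i|_d\leqslant C\theta_i^{-7/8}$. Summing these bounds shows that $v_{i+1}\in\mathbb{B}$ if $\theta_0$ is large. Now \eqref{N2} gives $|\cF(v_{i+1})|_0\leqslant C\theta_i^{-7/4}\leqslant\theta_{i+1}^{-1}$. Finally, \eqref{S} and \eqref{N1} give, for every $n$,
\begin{equation}\label{grow}
1+|v_{i+1}|_{n+d}\leqslant C_n'\theta_i^{2d}(1+|v_i|_{n+d}).
\end{equation}
For $n=n_*$ this closes the induction, provided $\theta_0^{d/2}\geqslant C'_{n_*}$.

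For arbitrary $n$ we have $\theta_i^{d/2}\geqslant C_n'$ for all large $i$. So \eqref{grow} implies $|v_i|_{n+d}\leqslant C_n''\theta_i^{5d}$, with an exponent that does not depend on $n$. Interpolating with $|v_{i+1}-v_i|_0\leqslant C\theta_i^{-7/8}$, we get $|v_{i+1}-v_i|_n\leqslant C_n'''\theta_i^{-1/2}$ for every $n$. Hence $v_i$ converges in $\bX$, and its limit is a zero of $\cF$ by \eqref{ind}.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{ADFL} M. Acheritogaray, P. Degond, A. Frouvelle, J.-G. Liu, Kinetic formulation and global existence for the Hall-magneto-hydrodynamics system, Kinet. Relat. Models 4 (2011) 901--918.
\bibitem{Al} S. Alinhac, Existence d'ondes de rar\'efaction pour des syst\`emes quasi-lin\'eaires hyperboliques multidimensionnels, Comm. Partial Differential Equations 14 (1989) 173--230.
\bibitem{Be} J.T. Beale, Large-time regularity of viscous surface waves, Arch. Ration. Mech. Anal. 84 (1984) 307--352.
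\bibitem{BFKK} I.B. Bernstein, E.A. Frieman, M.D. Kruskal, R.M. Kulsrud, An energy principle for hydromagnetic stability problems, Proc. Roy. Soc. London Ser. A 244 (1958) 17--40.
\bibitem{CDL} D. Chae, P. Degond, J.-G. Liu, Well-posedness for Hall-magnetohydrodynamics, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 31 (2014) 555--565.
\bibitem{CWW} D. Chae, R. Wan, J. Wu, Local well-posedness for the Hall-MHD equations with fractional magnetic diffusion, J. Math. Fluid Mech. 17 (2015) 627--638.
\bibitem{CW} D. Chae, S. Weng, Singularity formation for the incompressible Hall-MHD equations without resistivity, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 33 (2016) 1009--1022.
\bibitem{GT} Y. Guo, I. Tice, Almost exponential decay of periodic viscous surface waves without surface tension, Arch. Ration. Mech. Anal. 207 (2013) 459--531.
\bibitem{Ha} R.S. Hamilton, The inverse function theorem of Nash and Moser, Bull. Amer. Math. Soc. 7 (1982) 65--222.
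\bibitem{JO1} I.-J. Jeong, S.-J. Oh, On the Cauchy problem for the Hall and electron magnetohydrodynamic equations without resistivity I: illposedness near degenerate stationary solutions, Ann. PDE 8 (2022), Paper No. 15.
\bibitem{JO2} I.-J. Jeong, S.-J. Oh, On illposedness of the Hall and electron magnetohydrodynamic equations without resistivity on the whole space, arXiv:2404.13790.
\bibitem{JO3} I.-J. Jeong, S.-J. Oh, Wellposedness of the electron MHD without resistivity for large perturbations of the uniform magnetic field, arXiv:2402.06278.
\bibitem{KR} E.A. Kuznetsov, V.P. Ruban, Dynamics of vortex and magnetic lines in ideal hydrodynamics and MHD, arXiv:chao-dyn/9904015.
\bibitem{Li} M.J. Lighthill, Studies on magneto-hydrodynamic waves and other anisotropic wave motions, Philos. Trans. Roy. Soc. London Ser. A 252 (1960) 397--430.
\bibitem{Mo} S. Monniaux, The Hall problem in domains, arXiv:2606.17585.
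\bibitem{Mu} F. Murat, Compacit\'e par compensation, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 5 (1978) 489--507.
\bibitem{SR} X. Saint Raymond, A simple Nash--Moser implicit function theorem, Enseign. Math. 35 (1989) 217--226.
\bibitem{Se} R.T. Seeley, Extension of $C^\infty$ functions defined in a half space, Proc. Amer. Math. Soc. 15 (1964) 625--626.
\bibitem{TW} Z. Tan, Y. Wang, Global well-posedness of an initial-boundary value problem for viscous non-resistive MHD systems, SIAM J. Math. Anal. 50 (2018) 1432--1470.
\bibitem{Te} R. Temam, Navier--Stokes Equations: Theory and Numerical Analysis, North-Holland, Amsterdam, 1977.
\bibitem{Ze} E. Zehnder, Generalized implicit function theorems with applications to some small divisor problems, I, Comm. Pure Appl. Math. 28 (1975) 91--140.
\bibitem{Zh} Y. Zhao, Global well-posedness for 3D incompressible magneto-micropolar fluids without resistivity and spin viscosity in strip domains, arXiv:2605.21927.
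\end{thebibliography}

\end{document}
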